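\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{intro1}{Theorem \ref{polygons}}
\newtheorem*{intro2}{Theorem \ref{tori}}
\newtheorem*{intro3}{Corollary \ref{torsion}}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Independence complexes of lattices are universal]{Independence complexes of the triangular and cubic lattices are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite complex is, after suspension, a wedge summand of the independence complex of every convex region of the triangular lattice with sufficiently long sides. The same holds for all large triangular tori and for all large three-dimensional cubic tori. On a torus with $N$ vertices the summand occurs exponentially many times in $N$, and the number of suspensions can be prescribed anywhere between $(\frac17+\varepsilon)N$ and $(\frac15-\varepsilon)N$. In particular, torsion of any given order occurs with exponential multiplicity throughout this range of degrees. The proof combines star clusters with a construction of networks of defects in a perfect code.
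\end{abstract}

\maketitle

\section{Introduction}

The \textit{independence complex} $I_G$ of a graph $G$ has the independent sets of $G$ as its simplices. Ever since Kozlov \cite{Koz} computed it for paths and cycles, a central problem of the subject has been to do the same for lattices of higher dimension. Physics gives a second reason to ask. By work of Fendley and Schoutens \cite{Fen}, the ground states of the supersymmetric model of hard-core fermions on $G$ correspond to the complex cohomology of $I_G$ (see \cite{HS}).

The families computed so far tend to have simple answers. Bousquet-M\'elou, Linusson and Nevo \cite{Bou} obtain points, spheres and wedges of spheres for several kinds of square grids. Matsushita and Wakatsuki \cite{MW1,MW2} obtain wedges of spheres for rectangular grids of widths four, five and six. The triangular lattice, whose independent sets are the configurations of the hard hexagon model, has resisted. Jonsson \cite{Jon} constructed homology classes with $r$ particles on $N$ sites for every rational density $r/N$ in $[\frac17,\frac15]$. Numerical work of van Eerten \cite{Eer} indicated that the total Betti number grows exponentially in $N$, and Adamaszek \cite{Ada} proved bounds of this kind for certain quotients of the triangular lattice and of related lattices. Upper bounds and results on narrow strips can be found in \cite{Eng,Hui}. The classes of \cite{Jon,Ada} come from embedded spheres, and they leave open what else these complexes contain.

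In another direction, one can ask which homotopy types occur in a large class of graphs. Skwarski proved that every finite complex has an iterated suspension homotopy equivalent to the independence complex of some planar graph. Barmak \cite{Bar} reproved this with his \textit{star clusters} and obtained the same conclusion for graphs of maximum degree three. In these theorems the graph is built to fit the complex. They say nothing about a given lattice, since the homology of an induced subgraph need not survive in the whole graph.

The aim of this article is to show that the lattices themselves already contain everything. We call $Y$ a \textit{wedge summand} of $X$ if $X\simeq Y\vee Z$ for some $Z$. A \textit{convex region} of the triangular lattice is the subgraph induced by the vertices in a convex polygon whose sides lie on lattice lines. Triangular grids, parallelograms and hexagons are examples.

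\begin{intro1}
For every finite complex $K$ there is an integer $n_0$ with the following property. If $P$ is a convex region of the triangular lattice all of whose sides have length at least $n_0$, then an iterated suspension of $K$ is a wedge summand of $I_P$.
\end{intro1}

With periodic boundary conditions we control both the position and the multiplicity of the summand, and we reach dimension three. Let $T_n$ be the $n\times n$ triangular torus and let $Q_n$ be the cubic torus, the cartesian product of three cycles of length $n$.

\begin{intro2}
Let $K$ be a finite complex and let $\varepsilon>0$. There are $c>0$ and $n_0$ with the following property. Let $G$ be $T_n$ or $Q_n$, with $n\ge n_0$, and let $N$ be its number of vertices. Then for every integer $r$ with $(\frac17+\varepsilon)N\le r\le(\frac15-\varepsilon)N$, a wedge of at least $2^{cN}$ copies of $\Sigma^r(K)$ is a wedge summand of $I_G$.
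\end{intro2}

No divisibility condition is imposed on $n$. The multiplicity is optimal apart from the value of $c$, because $I_G$ has fewer than $2^N$ simplices.

\begin{intro3}
Let $A$ be a finitely generated abelian group and let $\varepsilon>0$. There is $c>0$ such that, for $G=T_n$ or $Q_n$ with $n$ large and $(\frac17+\varepsilon)N\le r\le(\frac15-\varepsilon)N$, the group $H_r(I_G;\Z)$ has a direct summand which is a sum of at least $2^{cN}$ copies of $A$.
\end{intro3}

So for large $n$ these complexes are not wedges of spheres, they have no perfect discrete Morse function, and their Betti numbers depend on the field. Any description of their homotopy types would have to involve every finite stable homotopy type.

In Section \ref{sectionscaffolds} we show that certain induced matchings split off the independence complex of the vertices that they leave undominated. This extends the \textit{cross-cycles} of Jonsson and Adamaszek, where no vertex is left. In Section \ref{sectiondefects} we take the perfect code of the triangular lattice and translate parts of it. The vertices which cease to be dominated form induced paths, and these paths can be made to branch and to break. In Section \ref{sectionnetworks} we assemble them into an arbitrary planar graph of maximum degree three. Sections \ref{sectiontori} and \ref{sectionpolygons} contain the proofs of the main theorems. The cubic lattice comes at almost no extra cost, because it is a covering graph of the triangular one.

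\bigskip

\section{Preliminaries}

Graphs are simple and complexes are finite and non-empty. We write $N[v]$ for the set consisting of a vertex $v$ and its neighbors, and we say that $v$ \textit{dominates} the elements of $N[v]$. The independence complex of a disjoint union of graphs is the join of their independence complexes, and $K*L\simeq\Sigma(K\wedge L)$.

The \textit{star cluster} $SC_K(\tau)$ of a simplex $\tau\in K$ is the union of the stars of its vertices. If $K$ is an independence complex, then $SC_K(\tau)$ is contractible \cite[Lemma 3.2]{Bar}. We also use Csorba's theorem that replacing an edge of $G$ by a path of length four suspends $I_G$ up to homotopy \cite[Theorem 11]{Cso}. For $i=1,2$, an \textit{$i$-subdivision} of a graph is obtained by replacing each edge by a path whose length is congruent to $i$ modulo $3$. Thus a $1$-subdivision changes the independence complex by an iterated suspension. A $2$-subdivision of a $2$-subdivision is a $1$-subdivision.

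\begin{lema}[Skwarski, Barmak]\label{planar}
For every complex $K$ there is a planar graph $\Gamma$ of maximum degree at most three such that $I_\Gamma$ is homotopy equivalent to an iterated suspension of $K$.
\end{lema}
\begin{proof}
Without the bound on the degree this is Skwarski's theorem, proved in \cite[Section 7]{Bar}. That section also shows that the following operation suspends the independence complex: delete two edges $ww_1$ and $ww_2$, add a path $w,x,y,z$ with three new vertices, and join $z$ to $w_1$ and $w_2$. It lowers the degree of $w$ and leaves the degrees of the other old vertices unchanged. It preserves planarity if the two edges are consecutive around $w$. Repeat it until no degree exceeds three.
\end{proof}

Let $W_m$ be the graph with vertices $u_{ij},v_{ij}$, for $1\le i,j\le m$, and with three classes of edges
$$u_{ij}v_{ij},\qquad u_{ij}v_{i,j-1},\qquad u_{ij}v_{i+1,j}.$$
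It is a rhombic piece of the hexagonal lattice.

\begin{lema}\label{wall}
Every planar graph $\Gamma$ of maximum degree at most three has a $2$-subdivision which is an induced subgraph of some $W_m$.
\end{lema}
\begin{proof}
It is well known that a plane drawing of $\Gamma$ can be approximated by an induced subdivision in a sufficiently fine hexagonal lattice. We may assume that each subdivided edge contains a long straight zigzag, far from the other edges. Replacing two consecutive edges of the zigzag by the other four edges of their hexagon keeps the subgraph induced and adds two to the length. At most two such detours, placed far apart, give any residue modulo $3$.
\end{proof}

\bigskip

\section{Star clusters and scaffolds}\label{sectionscaffolds}

\begin{defi}
A \textit{scaffold} in a graph $G$ is a set of ordered pairs $(p,w)$ of adjacent vertices, called a \textit{particle} and its \textit{partner}, such that

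(1) vertices in different pairs are at distance at least two, and

(2) every neighbor of a partner is dominated by some particle.

\noindent The \textit{residue} is the subgraph induced by the vertices which no particle dominates. We write $G\rightsquigarrow H$ if $H$ is the residue of a scaffold in $G$.
\end{defi}

A scaffold with empty residue is an induced matching with a dominating transversal in the sense of \cite{Ada}. Note that no vertex of a scaffold is adjacent to a vertex of its residue.

\begin{lema}\label{split}
If a finite graph $G$ has a scaffold with $k\ge1$ pairs and non-empty residue $H$, then $\Sigma^k(I_H)$ is a wedge summand of $I_G$.
\end{lema}
\begin{proof}
Let $\sigma$ be the simplex of particles and $\tau$ the simplex of partners. Let $S$ be the independence complex of the matching induced by $\sigma\cup\tau$, so that $S*I_H\subseteq I_G$. Let $Z\subseteq I_G$ consist of the simplices that do not contain $\sigma$. The link of $\sigma$ is $I_H$, and hence
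$$I_G=Z\cup(\sigma*I_H),\qquad Z\cap(\sigma*I_H)=\partial\sigma*I_H.$$
A simplex of $S$ lies in the star of a partner exactly when it omits the corresponding particle. Therefore
$$\partial\sigma*I_H\ \subseteq\ SC_S(\tau)*I_H\ \subseteq\ Z.$$
The middle complex is contractible, so the inclusion $\partial\sigma*I_H\hookrightarrow Z$ is null-homotopic. Since $\sigma*I_H$ is contractible, $I_G$ is homotopy equivalent to the mapping cone of this inclusion, and so to $Z\vee\Sigma(\partial\sigma*I_H)\simeq Z\vee\Sigma^k(I_H)$.
\end{proof}

\begin{obs}\label{compose}
The union of a scaffold in $G$ with a scaffold in its residue is a scaffold in $G$. Thus $\rightsquigarrow$ is transitive. If $\pi:\widetilde G\to G$ is a covering of graphs, then the lifts of the pairs of a scaffold with residue $H$ form a scaffold with residue $\pi^{-1}(H)$. Both facts follow directly from the definition.
\end{obs}

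\begin{ej}\label{paths}
Let $x_1,\ldots,x_s$ be an induced path in $G$ such that only $x_1$ may have neighbors outside the path. If $s\equiv0\pmod3$, the scaffold $(x_2,x_3),(x_5,x_6),\ldots$ removes the path and nothing else. If $s\equiv2\pmod3$, the scaffold $(x_1,x_2),(x_4,x_5),\ldots$ removes the path and the neighbors of $x_1$. In particular we can discard any component which is a path with $s\not\equiv1\pmod3$ vertices.
\end{ej}

\bigskip

\section{Defects in a perfect code}\label{sectiondefects}

The \textit{triangular lattice} $T$ has vertex set $\Z^2$, and the neighbors of $z$ are the points $z+e_k$, $k\in\Z_6$, where
$$e_0=(1,0),\quad e_1=(0,1),\quad e_2=(-1,1),\quad e_{k+3}=-e_k.$$
We draw $e_k$ as the unit vector of argument $k\pi/3$. The distance from $z$ to the origin in $T$ is denoted by $|z|$. We use three linear forms,
$$h(x,y)=2y-x,\qquad g(x,y)=3x+y,\qquad f=g+h.$$
Each of them maps the six vectors $e_k$ bijectively onto $\{\pm1,\pm2,\pm3\}$.

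\subsection{Flowers}

Let $\Lambda=\{z\in\Z^2 : h(z)\equiv0\bmod 7\}$. Its elements are called \textit{centers}, and $N[p]$ is the \textit{flower} of the center $p$. The flowers partition $\Z^2$, that is, $\Lambda$ is a perfect code. It is itself a triangular lattice, with unit vectors $\alpha_k=2e_k+e_{k+1}$:
$$\alpha_0=(2,1),\quad\alpha_1=(-1,3),\quad\alpha_2=(-3,2),\quad\alpha_{k+3}=-\alpha_k.$$
We write $[a,b]=a\alpha_0+b\alpha_1$, and we measure distances in $\Lambda$ with the norm $\|[a,b]\|=\max(|a|,|b|,|a+b|)$. At $[a,b]$ the forms $g,h,f$ take the values $7a$, $7b$, $7(a+b)$. On the flower of $[a,b]$ they differ from these values by at most $3$.

The neighbors of $e_0$ outside $N[0]$ are $(2,0),(1,1)\in N[\alpha_0]$ and $(2,-1)\in N[\alpha_5]$. By rotation,
\begin{equation}\label{lean}
N[p+e_k]\subseteq N[p]\cup N[p+\alpha_{k-1}]\cup N[p+\alpha_k].
\end{equation}

\begin{defi}
A set $X\subseteq\Lambda$ is \textit{self-supporting} if one can choose for each $p\in X$ an index $k=k(p)$ such that $p+\alpha_{k-1}$ and $p+\alpha_k$ belong to $X$, subject to the following condition. Say that $p$ \textit{leans} on these two centers. Then no two centers lean on each other.
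\end{defi}

\begin{lema}\label{support}
(1) A union of self-supporting sets is self-supporting.

(2) If $X$ is self-supporting and $p$ forms a unit triangle of $\Lambda$ with two elements of $X$, then $X\cup\{p\}$ is self-supporting.

(3) The centers in any lattice triangle of $\Lambda$ of side $6$ form a self-supporting set.
\end{lema}
\begin{proof}
For (1), well-order the sets and give each center the index that it has in the first set containing it. Two centers leaning on each other would have the same first set, which is impossible. For (2), let the new center lean on the two old ones.

For (3), consider the hexagons of radii $1$ and $2$ about the middle point of the triangle, both oriented counterclockwise. The annulus between them consists of $18$ unit triangles. Each has one edge on a hexagon, and each of the $18$ centers on the hexagons is the initial point of exactly one such edge. Let it lean on the other two vertices of the corresponding unit triangle. The edges of the hexagons are used only counterclockwise. An edge joining the two hexagons is used only by the triangle that follows it counterclockwise. So these $18$ centers form a self-supporting set. The middle point and the three remaining centers at each corner are added by (2).
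\end{proof}

\subsection{Displacements}

A \textit{displacement} is a map $\delta:\Lambda\to\Z^2$ such that $|\delta(p)-\delta(q)|\le1$ whenever $\|p-q\|=1$. We denote by $H(\delta)$ the subgraph of $T$ induced by the vertices not dominated by any point $p+\delta(p)$, $p\in\Lambda$.

\begin{lema}\label{move}
Let $\delta$ be a displacement and let $X\subseteq\Lambda$ be such that every level set of $\delta|_X$ is self-supporting. Then the pairs
$$\bigl(p+\delta(p),\ p+e_{k(p)}+\delta(p)\bigr),\qquad p\in X,$$
form a scaffold in $T$.
\end{lema}
\begin{proof}
A center and the two on which it leans have the same value of $\delta$, so condition (2) follows from \eqref{lean}.

For condition (1), let $x\in\{p,p+e_{k(p)}\}$ and $x'\in\{q,q+e_{k(q)}\}$, with $p\ne q$. They lie in different flowers. If they were adjacent, neither would be a center, and by \eqref{lean} the centers $p$ and $q$ would lean on each other. So $d=|x-x'|\ge2$.

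Extend $\delta$ to $\Z^2$ by making it constant on flowers. By \eqref{lean}, it changes by a vector of norm at most one along each edge of $T$, and it is constant on $N[x]$ and on $N[x']$. Along a shortest path from $x$ to $x'$ it therefore does not change at the first or the last step. Hence $|\delta(x)-\delta(x')|\le d-2$, and the points $x+\delta(x)$ and $x'+\delta(x')$ are at distance at least two.
\end{proof}

Although $\delta$ may be large, the graph $H(\delta)$ can be computed locally.

\begin{lema}\label{local}
Let $\delta$ be a displacement. The part of $H(\delta)$ within distance $5$ of $p+\delta(p)$ depends only on the values $\delta(q)$ with $\|q-p\|\le4$. If $\delta$ has finite support, then every vertex of $T$ is within distance $4$ of some $p+\delta(p)$.
\end{lema}
\begin{proof}
Evaluating $g,h,f$ gives $7\|p-q\|\le3|p-q|$. So the distance between $p+\delta(p)$ and $q+\delta(q)$ is at least $\frac43\|p-q\|$, which exceeds $6$ if $\|p-q\|\ge5$. For the second claim, extend $p\mapsto p+\delta(p)$ affinely over the unit triangles of $\Lambda$. This map of the plane is the identity outside a compact set, so it is surjective. The image of a unit triangle has sides of norm at most $4$.
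\end{proof}

\subsection{Wires}\label{wires}

Let $A\subseteq\Lambda$ and $\delta=1_Ae_2$, where $1_A$ is the indicator function. A vertex $z$ belongs to $H(\delta)$ exactly when it lies in a flower of $A$ and $z-e_2$ does not. Translation by $-e_2$ takes only three vertices out of $N[0]$:
$$e_4-e_2=\alpha_4+e_1,\qquad e_5-e_2=\alpha_5+e_3,\qquad e_0-e_2=\alpha_5+e_2.$$
So $H(\delta)$ consists of the following vertices, for $p\in A$:
\begin{equation}\label{back}
p+e_4\ \text{ if } p+\alpha_4\notin A,\qquad p+e_5\ \text{ and }\ p+e_0\ \text{ if } p+\alpha_5\notin A.
\end{equation}
We say that these three vertices have \textit{types} $1$, $2$ and $3$.

An \textit{upward triangle} is a set $A=\{[a,b]: a\ge a_0,\ b\ge b_0,\ a+b\le c_0\}$. Since $\alpha_4=[0,-1]$ and $\alpha_5=[1,-1]$, only its bottom row contributes to \eqref{back}. Then $H(\delta)$ is an induced path, which we call a \textit{horizontal wire} and orient from left to right. Its types are $1,2,3,\ldots,1,2,3$. The steps from type $2$ to type $3$ equal $e_1$, and the others equal $e_0$.

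The rotation by $2\pi/3$ takes upward triangles to upward triangles and $e_2$ to $e_4$. So $H(1_Ae_4)$ is a path along the right side of $A$, which we call a \textit{slanted wire} and orient upwards. Its steps from type $2$ to type $3$ equal $e_3$, and the others equal $e_2$.

There are two ways to cut a horizontal wire far from its ends. A \textit{dent} removes from $A$ one center of its bottom row. A \textit{bump} adds to $A$ one center of the row below. By \eqref{back}, a dent deletes three consecutive vertices of types $1,2,3$, and a bump deletes three consecutive vertices of types $2,3,1$. Each also creates a path with three vertices. This path is a separate component, because its values of $h$ differ by at least $5$ from those on the wire. Dents and bumps on slanted wires are defined by rotation.

\subsection{Crossings}

We now superpose the two kinds of displacement.

\begin{lema}\label{crossing}
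Let $A=\{[a,b]:b\ge1\}$ and $\delta=1_Ae_2+1_Be_4$, where $B$ is one of the two sets below. Then $\delta$ is a displacement.

(1) Let $B=\{p=[a,b]: a+b\le1_A(p)-1\}$. Then $H(\delta)$ consists of a path of length two with ends $u$ and $v$, a horizontal and a slanted wire leaving $u$, and a horizontal and a slanted wire arriving at $v$. In each of the four wires, the vertex adjacent to $u$ or $v$ has type $1$.

(2) Let $B=\{p=[a,b]: a\ge-1_A(p)\}$. Then $H(\delta)$ has two components: a horizontal wire coming from the left and ending with type $2$, and a horizontal wire beginning with type $3$ and going to the right.
\end{lema}
\begin{proof}
In both cases no center of $A\smallsetminus B$ is at distance one from a center of $B\smallsetminus A$. Since $e_2+e_4=e_3$, the map $\delta$ is a displacement. The values of $(h,g,f)$ at $e_2$, $e_3$, $e_4$ are $(3,-2,1)$, $(1,-3,-2)$, $(-2,-1,-3)$. Hence the displaced flowers of the four level sets cover exactly the following regions.
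$$\begin{array}{c|c|c}
\delta&\text{case (1)}&\text{case (2)}\\ \hline
0& h\le3,\ f\ge-3& h\le3,\ g\le-4\\
e_2& h\ge7,\ f\ge5& h\ge7,\ g\le-13\\
e_3& h\ge5,\ f\le1& h\ge5,\ g\ge-13\\
e_4& h\le1,\ f\le-7& h\le1,\ g\ge-4
\end{array}$$

In case (1) the remaining vertices are $u=(-2,2)$, $(-2,1)$, $v=(-2,0)$ and four wires, listed here outwards (see Figure \ref{junction}):
$$\begin{array}{ll}
4\le h\le6,\ f\ge4: & (-1,2),(0,2),(0,3),(1,3),\ldots\\
2\le f\le4,\ h\ge7: & (-3,3),(-4,4),(-5,4),(-6,5),\ldots\\
2\le h\le4,\ f\le-6: & (-3,0),(-4,0),(-4,-1),(-5,-1),\ldots\\
-6\le f\le-4,\ h\le1: & (-1,-1),(0,-2),(1,-2),(2,-3),\ldots
\end{array}$$
In case (2) the remaining vertices are those with $h=4$, those with $h\in\{5,6\}$ and $g\le-14$, and those with $h\in\{2,3\}$ and $g\ge-3$. They form the two paths
$$\ldots,(-6,-1),(-6,0),(-5,0),(-4,0)\quad\text{and}\quad(-2,1),(-1,1),(0,1),(0,2),\ldots$$
The adjacencies and the types are read from these lists.
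\end{proof}

We call the first configuration a \textit{junction} and the second a \textit{gap}.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[x={(0.5cm,0cm)},y={(0.25cm,0.433cm)}]
\foreach \px/\py in {0/0,2/1,3/-2,-2/4,0/5,-5/6,-4/2,-6/1,-7/4,-2/-2,-4/-3,1/-4}{
\draw[gray,fill=gray!15] (\px+1,\py)--(\px,\py+1)--(\px-1,\py+1)--(\px-1,\py)--(\px,\py-1)--(\px+1,\py-1)--cycle;
\fill[gray] (\px,\py) circle (1.5pt);}
\draw[thick] (2,4)--(2,3)--(0,3)--(0,2)--(-2,2)--(-4,4)--(-5,4)--(-7,6);
\draw[thick] (-2,2)--(-2,0);
\draw[thick] (-6,-2)--(-6,-1)--(-4,-1)--(-4,0)--(-2,0)--(0,-2)--(1,-2)--(3,-4);
\foreach \px/\py in {2/4,2/3,1/3,0/3,0/2,-1/2,-2/2,-3/3,-4/4,-5/4,-6/5,-7/6,-2/1,-2/0,-3/0,-4/0,-4/-1,-5/-1,-6/-1,-6/-2,-1/-1,0/-2,1/-2,2/-3,3/-4}
\fill (\px,\py) circle (1.8pt);
\node at (-2,2.5) {\small $u$};
\node at (-2,-0.5) {\small $v$};
\end{tikzpicture}
\caption{A junction. The displaced flowers are gray and $H(\delta)$ is black.}\label{junction}
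\end{center}
\end{figure}

\bigskip

\section{Networks of wires}\label{sectionnetworks}

Call a subgraph of $T$ \textit{balanced} if each of its closed walks uses every step $e_k$ as many times as $-e_k$. This property will be needed for the cubic lattice.

\begin{prop}\label{network}
Let $\Gamma$ be a planar graph of maximum degree at most three. There is a displacement $\delta$ with finite support such that

(1) for every sufficiently large regular hexagon $X\subseteq\Lambda$ about the origin, the level sets of $\delta|_X$ are self-supporting, and

(2) $H(\delta)\rightsquigarrow\Gamma''$, where $\Gamma''$ is a balanced $1$-subdivision of $\Gamma$.
\end{prop}
\begin{proof}
By Lemma \ref{wall}, some $W_m$ contains an induced $2$-subdivision $\Gamma'$ of $\Gamma$. Let $D$ be the set of vertices of $W_m$ outside $\Gamma'$. We first build a subdivision of $W_m$, and then cut wires so as to remove $D$.

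\smallskip
\textit{Step 1: the full network.} Put $R=2000m$ and $S=400m$. For $1\le i\le m$ let
$$A_i=\{[a,b]:\ b\ge100i,\ \ a\ge100i-R,\ \ a+b\le R-100i\},$$
and let $\iota(p)$ be the number of sets $A_i$ containing $p$. For $1\le j\le m$ let $B_j$ be the set of centers $p=[a,b]$ such that
$$b\ge100j-S,\qquad a\ge100j-S-\iota(p),\qquad a+b\le S-100j+\iota(p).$$
Define
$$\delta_0=\sum_i1_{A_i}e_2+\sum_j1_{B_j}e_4.$$

The $A_i$ are nested upward triangles. So are the $B_j$, except that their left and right sides move outwards by one unit whenever they cross the bottom of an $A_i$. Each $B_j$ has its bottom at $b\le-300m$ and its apex at $b\ge600m$, and it lies in the region $a\ge-401m$, $a+b\le401m$. Thus the left and right sides of every $B_j$ cross the bottom of every $A_i$, and the boundaries do not meet elsewhere. Any two crossings or corners are at distance more than $90$, and so are any two parallel sides.

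Up to translating and adding a constant, $\delta_0$ therefore agrees on each ball of radius $4$ with one of the displacements of Subsection \ref{wires} or Lemma \ref{crossing}. In particular it is a displacement, and Lemma \ref{local} determines $H(\delta_0)$. Along the bottom of $A_i$ there is a horizontal wire. From left to right, it has $m$ gaps and then $m$ junctions, with the slanted wires of $B_m,\ldots,B_1$ in this order. Let $u_{ij}$ and $v_{ij}$ be the branch vertices of the junction of $A_i$ with $B_j$.

Call the components of the complement of the branch vertices \textit{segments}. A segment of one vertex joins $u_{ij}$ to $v_{ij}$, a horizontal segment joins it to $v_{i,j-1}$, and a slanted segment joins it to $v_{i+1,j}$. These are the edges of $W_m$.

Say that a piece of wire has \textit{shape} $(s,t)$ if it begins with type $s$ and ends with type $t$. Its number of vertices is then congruent to $t-s+1$ modulo $3$. By Subsection \ref{wires} and Lemma \ref{crossing}, the horizontal and slanted segments have the following shapes.
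\begin{center}
\begin{tabular}{l|c}
segment & shape\\ \hline
between two branch vertices & $(1,1)$\\
from a vertex $u_{ij}$ to a corner & $(1,3)$\\
slanted, from a corner to $v_{1j}$ & $(1,1)$\\
horizontal, from a gap to $v_{im}$ & $(3,1)$\\
ending at a gap & $(1,2)$ or $(3,2)$
\end{tabular}
\end{center}
In particular every edge of $W_m$ is represented by a path whose length is congruent to $2$ modulo $3$.

This subdivision of $W_m$ is balanced. Indeed, the junctions are equally spaced, so the paths that represent the edges of one class are translates of each other. Following the indices $i$ and $j$ shows that a closed walk in $W_m$ traverses the edges of the second class, and those of the third, equally often in both directions. The same then holds for the first class, since the walk alternates between vertices $u$ and $v$.

\smallskip
\textit{Step 2: the cuts.} Change $\delta_0$ at single centers, near the middle of the segments concerned, to make
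\begin{itemize}
\item a bump on the horizontal segment leaving each $u_{ij}\in D$,
\item a dent on the slanted segment arriving at each $v_{ij}\in D$,
\item a bump on the horizontal segment arriving at each $v_{im}$.
\end{itemize}
No segment is cut twice. Let $\delta$ be the resulting displacement.

In a large hexagon $X$, the level sets of $\delta_0$ are polygonal regions with long sides along lines of $\Lambda$ and width more than $90$. So they are unions of triangles of side $6$. This remains true after deleting the centers at which $\delta_0$ was changed, since these lie on straight parts of the boundary, far from the corners and from each other. Each changed center forms a unit triangle with two unchanged centers of its new level set. Lemma \ref{support} now gives (1).

\smallskip
\textit{Step 3: the residue.} A bump turns a segment of shape $(s,t)$ into pieces of shapes $(s,1)$ and $(2,t)$. A dent turns it into pieces of shapes $(s,3)$ and $(1,t)$. Besides the branch vertices and the uncut segments between them, $H(\delta)$ thus consists of

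(a) components which are paths with three vertices or pieces of shapes $(1,2)$, $(3,2)$, $(2,3)$, $(3,1)$ or $(1,3)$,

(b) pieces of shapes $(1,3)$ or $(2,1)$, each hanging from one branch vertex,

(c) for each $d\in D$, one piece of shape $(1,1)$ hanging from $d$.

We apply Example \ref{paths} and Remark \ref{compose} repeatedly. Modulo $3$, the paths in (a) have $0$ or $2$ vertices and those in (b) have $0$. We remove them all. Next, each $d\in D$ forms with its piece in (c) a path with $2$ vertices modulo $3$. We remove this path together with the neighbors of $d$. This affects neither the other branch vertices nor the other pieces in (c).

Every uncut segment between branch vertices had $1$ vertex modulo $3$. If just one of its two branch vertices is in $D$, it now has $0$ vertices modulo $3$ and hangs from the other. If both are in $D$, it is now empty or a component with $2$ vertices modulo $3$. We remove all of these.

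What remains is the set of branch vertices outside $D$, together with the segments between them, none of which was cut. This graph $\Gamma''$ is a balanced $2$-subdivision of $\Gamma'$, and hence a $1$-subdivision of $\Gamma$.
\end{proof}

Fix $X$ in Proposition \ref{network} so large that every flower which is moved lies, both before and after the move, in the union of the flowers of the centers at distance more than $10$ from $\Lambda\smallsetminus X$. We call any translate of $(X,\delta|_X)$ a \textit{device} for $\Gamma$.

\begin{obs}\label{insert}
Let $X'\subseteq\Lambda$ be a union of triangles of side $6$ which contains $q$ disjoint devices for $\Gamma$. Extend their displacements by zero. A triangle of side $6$ through a center outside the devices contains no center that is moved. So all level sets in $X'$ are self-supporting, by Lemma \ref{support}. Lemma \ref{move} then gives a scaffold whose residue is the disjoint union of $q$ translates of $H(\delta)$ and the subgraph induced outside the flowers of $X'$. The same holds if further centers are added to $X'$ far from the devices by Lemma \ref{support} (2).
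\end{obs}

\bigskip

\section{Triangular and cubic tori}\label{sectiontori}

The triangular torus is $T_n=T/n\Z^2$. The map
$$\pi(x_1,x_2,x_3)=x_1e_0+x_2e_2+x_3e_4$$
sends the six unit vectors of $\Z^3$ to the six vectors $e_k$. For $n\ge3$ it induces an $n$-sheeted covering $\pi:Q_n\to T_n$. Closed walks in a balanced subgraph lift to closed walks, so the preimage of a balanced subgraph consists of $n$ disjoint copies of it.

\begin{teo}\label{tori}
Let $K$ be a finite complex and let $\varepsilon>0$. There are $c>0$ and $n_0$ with the following property. Let $G$ be $T_n$ or $Q_n$, with $n\ge n_0$, and let $N$ be its number of vertices. Then for every integer $r$ with $(\frac17+\varepsilon)N\le r\le(\frac15-\varepsilon)N$, a wedge of at least $2^{cN}$ copies of $\Sigma^r(K)$ is a wedge summand of $I_G$.
\end{teo}
\begin{proof}
Apply Lemma \ref{planar} to
$$Y=K\vee S^0\vee S^0\vee S^1\vee S^1,$$
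and apply Proposition \ref{network} to the resulting graph $\Gamma$. Then $I_{\Gamma''}\simeq\Sigma^t(Y)$ for some $t$. Let $s$ be the number of pairs in the scaffold that gives $H(\delta)\rightsquigarrow\Gamma''$, and put $C=s+t+1$.

Suppose that $n=7k+5l$, with $k$ large and $l\ge2$. We divide $T_n$ into a band of density $\frac17$ and a band of density $\frac15$, the two extreme densities of \cite{Jon}. The form $h$ is defined modulo $n$ on $T_n$, and each of its values is taken at $n$ vertices.

The first band is the set of centers with $0\le h\le7k$, taken modulo $n\alpha_0$. It is a union of triangles of side $6$. Its flowers fill the strip $-3\le h\le7k+3$, which embeds in $T_n$. Place $q$ disjoint devices in it and take the scaffold of Remark \ref{insert}, making all choices modulo $n\alpha_0$. The neighbors of the vertices of this scaffold lie in the strip, so the vertices themselves satisfy $0\le h\le7k$.

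For the second band, add the pair $(z,z+e_0)$ for every vertex $z$ with
$$h(z)\in\{7k+5,\ 7k+10,\ \ldots,\ n-5\}.$$
Along an edge, $h$ changes by $\pm1$, $\pm2$ or $\pm3$, and $e_0$ is the only step along which it changes by $-1$. So no new pair is adjacent to another pair. Every vertex outside the strip is dominated, since its value of $h$ is within $3$ of one of the listed values. We obtain a scaffold in $T_n$ with $n(k+l)$ pairs, whose residue consists of $q$ copies of $H(\delta)$. With $qs$ more pairs, the residue becomes $q$ copies of $\Gamma''$.

If $G=Q_n$, lift this scaffold along $\pi$. In both cases, put $q'=qN/n^2$. Then $G$ has a scaffold with $N(k+l)/n+q's$ pairs whose residue consists of $q'$ copies of $\Gamma''$. By Lemma \ref{split},
$$\Sigma^E(Y^{\wedge q'}),\qquad\text{where}\quad E=\frac{k+l}{n}N+Cq'-1,$$
is a wedge summand of $I_G$. For $0\le j<q'$, the smash power $Y^{\wedge q'}$ has the summand
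$$K\wedge(S^0\vee S^0)^{\wedge(q'-1-j)}\wedge(S^1\vee S^1)^{\wedge j},$$
which is a wedge of $2^{q'-1}$ copies of $\Sigma^j(K)$.

It remains to choose the parameters so that $E\le r<E+q'$. Take $q=\lfloor\gamma n^2\rfloor$, where $\gamma>0$ is so small that $C\gamma<\varepsilon/2$ and that, for large $n$, the first band has room for $q$ devices whenever $k\ge\varepsilon n$. This is possible because the band has $k+1$ rows of $n$ centers and the devices have a fixed size.

Replacing $(k,l)$ by $(k-5,l+7)$ increases $E$ by $2N/n$, which is less than $q'$ for large $n$. So there is an integer solution of $n=7k+5l$ with $E\le r<E+2N/n$. For this solution
$$\frac17+\frac\varepsilon2-\frac2n\ \le\ \frac{k+l}{n}\ \le\ \frac15-\varepsilon.$$
Since $\frac{k+l}{n}=\frac17+\frac{2l}{7n}=\frac15-\frac{2k}{5n}$, we have $k\ge\varepsilon n$, and $l\ge2$ for large $n$. The construction therefore applies, and the theorem holds with $c=\gamma/2$.
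\end{proof}

\begin{coro}\label{torsion}
Let $A$ be a finitely generated abelian group and let $\varepsilon>0$. There is $c>0$ such that, for $G=T_n$ or $Q_n$ with $n$ large and $(\frac17+\varepsilon)N\le r\le(\frac15-\varepsilon)N$, the group $H_r(I_G;\Z)$ has a direct summand which is a sum of at least $2^{cN}$ copies of $A$.
\end{coro}
\begin{proof}
Take a complex $K$ with $H_1(K;\Z)\cong A$, and apply Theorem \ref{tori} with $\varepsilon/2$ and $r-1$.
\end{proof}

\bigskip

\section{Convex regions}\label{sectionpolygons}

In a bounded region we must also deal with the flowers cut by the boundary. Some care is needed, since a single isolated vertex in the residue would make the summand of Lemma \ref{split} contractible.

\begin{teo}\label{polygons}
For every finite complex $K$ there is an integer $n_0$ with the following property. If $P$ is a convex region of the triangular lattice all of whose sides have length at least $n_0$, then an iterated suspension of $K$ is a wedge summand of $I_P$.
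\end{teo}
\begin{proof}
Let $\Gamma$ be given by Lemma \ref{planar} and fix a device for it. If $n_0$ is large, then non-consecutive sides of $P$ are far apart, and there is room for the device far from the boundary.

\smallskip
\textit{Choice of the code.} We may use any of the seven cosets of $\Lambda$ as the set of centers. After a translation and a rotation by a multiple of $\pi/3$, each corner of $P$ becomes the \textit{acute} corner $x\ge0$, $y\ge0$ or the \textit{obtuse} corner $x\ge0$, $y\le0$. In these coordinates the centers are given by $h\equiv\kappa\pmod7$, and different cosets give different values of $\kappa$.

We forbid $\kappa=1,5$ at acute corners and $\kappa=3$ at obtuse corners. The exterior angles are $2\pi/3$ and $\pi/3$ respectively, and they add up to $2\pi$. So at most six cosets are forbidden. Choose one which is not.

\smallskip
\textit{The scaffold.} Let $X'$ be the set of centers in $P$, with the following exceptions. At an acute corner we omit $(0,0)$ if $\kappa=0$ and $(0,1)$ if $\kappa=2$. At an obtuse corner we omit $(4,-1)$ if $\kappa=1$.

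Every $p\in X'$ which is not close to an acute corner is a vertex of a triangle of side $6$ in $X'$. Near a side $y\ge0$, use the triangle spanned at $p$ by $6\alpha_0$ and $6\alpha_1$. Near an obtuse corner, use $6\alpha_4$ and $6\alpha_5$. The latter triangle avoids $(4,-1)$, because all its centers other than $p$ have $y\le-2$.

Close to an acute corner we add the centers $p=(x,y)$ of $X'$ by Lemma \ref{support} (2), in decreasing order of $x+y$. If $x\ge1$ we use $p+\alpha_0$ and $p+\alpha_1$. If $x=0$, then $y\ge2$ and we use $p+\alpha_5$ and $p+\alpha_0$.

Insert one device and take the scaffold of Remark \ref{insert}. It lies in $P$ by convexity, since $7e_k=\alpha_{k-1}+2\alpha_k$. Its residue in $P$ is the disjoint union of $H(\delta)$ and a graph $J$, induced by the sets $N[p]\cap P$ for the centers $p\notin X'$. We claim that $J\rightsquigarrow\emptyset$.

\smallskip
\textit{The boundary.} Along a side $y\ge0$, the centers outside $P$ whose flowers meet $P$ are points $(x,-1)$, spaced seven apart. Each contributes the edge from $(x-1,0)$ to $(x,0)$. Away from the corners, $J$ thus consists of isolated edges, and these can be removed.

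At an acute corner, the nearest edges on the two sides are $\{(x-1,0),(x,0)\}$ and $\{(0,y-1),(0,y)\}$. At an obtuse corner they are $\{(x,0),(x+1,0)\}$ and $\{(0,-y),(0,-y-1)\}$. The values of $(x,y)$ are the following.
$$\begin{array}{c|ccccccc}
\kappa&0&1&2&3&4&5&6\\ \hline
\text{acute}&(5,3)&-&(3,4)&(2,1)&(1,5)&-&(6,6)\\
\text{obtuse}&(2,4)&(1,0)&(0,3)&-&(5,2)&(4,5)&(3,1)
\end{array}$$
So near a corner $J$ also consists of isolated edges, except in four cases.
\begin{itemize}
\item Acute, $\kappa=0$. The pair $((0,0),(1,0))$ removes the omitted flower and leaves isolated edges.
\item Acute, $\kappa=2$. The pair $((0,1),(0,0))$ does the same.
\item Acute, $\kappa=3$. The two nearest edges form one component, which is removed by the pair $((1,0),(2,0))$.
\item Obtuse, $\kappa=1$. The two nearest edges and the flower of $(4,-1)$ form a component with eleven vertices. It is removed by the three pairs $((0,0),(0,-1))$, $((3,-1),(2,0))$ and $((5,-1),(5,-2))$.
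\end{itemize}
This proves the claim. Hence $P\rightsquigarrow H(\delta)\rightsquigarrow\Gamma''$. Since $I_{\Gamma''}$ is homotopy equivalent to an iterated suspension of $K$, the theorem follows from Lemma \ref{split}.
\end{proof}

The construction depends on the existence of finite self-supporting sets of flowers, which allow a wire to enclose a region. We do not know of a substitute in the square or the hexagonal lattice, and we make no claim about either. In particular, our results do not decide whether the independence complexes of all rectangular square grids are wedges of spheres, as they are for the widths treated in \cite{MW1,MW2}.

\bigskip

\begin{thebibliography}{99}

\bibitem{Ada} M. Adamaszek. \textit{Special cycles in independence complexes and superfrustration in some lattices}. Topology Appl. 160 (2013), 943--950.

\bibitem{Bar} J.A. Barmak. \textit{Star clusters in independence complexes of graphs}. Adv. Math. 241 (2013), 33--57. Numbering follows the July 2010 version, arXiv:1007.0418.

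\bibitem{Bou} M. Bousquet-M\'elou, S. Linusson and E. Nevo. \textit{On the independence complex of square grids}. J. Algebraic Combin. 27 (2008), 423--450.

\bibitem{Cso} P. Csorba. \textit{Subdivision yields Alexander duality on independence complexes}. Electron. J. Combin. 16(2) (2009), R11.

\bibitem{Eer} H. van Eerten. \textit{Extensive ground state entropy in supersymmetric lattice models}. J. Math. Phys. 46 (2005), 123302.

\bibitem{Eng} A. Engstr\"om. \textit{Upper bounds on the Witten index for supersymmetric lattice models by discrete Morse theory}. European J. Combin. 30 (2009), 429--438.

\bibitem{Fen} P. Fendley and K. Schoutens. \textit{Exact results for strongly-correlated fermions in $2+1$ dimensions}. Phys. Rev. Lett. 95 (2005), 046403.

\bibitem{Hui} L. Huijse, D. Mehta, N. Moran, K. Schoutens and J. Vala. \textit{Supersymmetric lattice fermions on the triangular lattice: superfrustration and criticality}. New J. Phys. 14 (2012), 073002.

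\bibitem{HS} L. Huijse and K. Schoutens. \textit{Supersymmetry, lattice fermions, independence complexes and cohomology theory}. Adv. Theor. Math. Phys. 14 (2010), 643--694.

\bibitem{Jon} J. Jonsson. \textit{Certain homology cycles of the independence complex of grids}. Discrete Comput. Geom. 43 (2010), 927--950.

\bibitem{Koz} D.N. Kozlov. \textit{Complexes of directed trees}. J. Combin. Theory Ser. A 88 (1999), 112--122.

\bibitem{MW1} T. Matsushita and S. Wakatsuki. \textit{Independence complexes of $(n\times4)$ and $(n\times5)$-grid graphs}. arXiv:2203.16391.

\bibitem{MW2} T. Matsushita and S. Wakatsuki. \textit{Independence complexes of $(n\times6)$-grid graphs}. arXiv:2207.10363.

\end{thebibliography}

\end{document}
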